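\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rn{\mathbb{R}^n}
\def\LC{\mathrm{LC}_n}
\def\Ia{\mathcal{I}_{\alpha}}
\def\Rma{\mathfrak{R}_{\alpha}}
\def\HH{\mathcal{H}}
\def\epi{\operatorname{epi}}
\def\inte{\operatorname{int}}

\begin{document}

\title{Short proofs of the variational formula and the Minkowski theorem\\ for the Riesz $\alpha$-energy of log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Ye and Zhang computed the first variation of the Riesz $\alpha$-energy of a log-concave function under the Asplund sum, and solved the associated Minkowski problem for even measures. We give short, self-contained proofs of both theorems. The variational formula follows from dominated convergence in polar coordinates centered inside the epigraph. The Minkowski problem is solved by maximizing over functions supported in the unit ball, where compactness is the Arzel\`a--Ascoli theorem. This argument needs neither evenness nor non-degeneracy: a finite measure is a Riesz $\alpha$-energy measure if and only if it is nonzero and has finite first moment.
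\end{abstract}

\section{Introduction}

First variations of integrals of log-concave functions lead to functional analogues of the surface area measure, and each of these has its own Minkowski problem. We write $\LC$ for the class of functions $f=e^{-\varphi}$ with $\varphi:\Rn\to\R\cup\{+\infty\}$ convex and lower semi-continuous and $0<\int f\,dx<\infty$. The closure of $\{f>0\}$ is denoted by $K_f$. For $f=e^{-\varphi}$ and $g=e^{-\psi}$ in $\LC$ and $t>0$, the Asplund sum is
\[
f\oplus t\bullet g=e^{-(\varphi^*+t\psi^*)^*},
\]
where $^*$ is the Legendre transform. Colesanti and Fragal\`a \cite{CF13} differentiated the total mass along this sum under regularity assumptions, which Rotem \cite{Rot22,Rot23} removed. Weighted masses were treated in \cite{FYZZ,HLXZ,Uli}, and moments of Radon transforms in \cite{BHL}.

Fang, Ye and Zhang \cite{FYZ} studied the Riesz $\alpha$-potential and the Riesz $\alpha$-energy, defined for $\alpha>0$ by
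\[
I_\alpha(f,x)=\int_{\Rn}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,
\qquad
\Ia(f)=\int_{\Rn}I_\alpha(f,x)f(x)\,dx,
\]
together with the first variation
\[
\delta\Ia(f,g)=\lim_{t\to0^+}\frac{\Ia(f\oplus t\bullet g)-\Ia(f)}{2t}.
\]
The first of their two main results is the following formula, in which $h$ denotes the support function and $\nu$ the outer unit normal.

\begin{theorem}\label{thm:var}
Let $\alpha>0$, and let $f=e^{-\varphi}$ and $g=e^{-\psi}$ be in $\LC$. Assume that
\begin{equation}\label{growth}
\psi^*\le\beta_1\varphi^*+\beta_2\quad\text{on }\Rn
\end{equation}
for some $\beta_1>0$ and $\beta_2\in\R$. Then
\begin{equation}\label{formula}
\delta\Ia(f,g)=\int_{K_f}\psi^*(\nabla\varphi(x))I_\alpha(f,x)f(x)\,dx
+\int_{\partial K_f}h_{K_g}(\nu_{K_f}(x))I_\alpha(f,x)f(x)\,d\HH^{n-1}(x),
\end{equation}
and both integrals converge absolutely.
\end{theorem}

This contains \cite[Theorem 1.4 and Corollary 1.5]{FYZ}, where $\inf\psi^*>-\infty$ is also assumed. The proof in \cite[Sections 3--5]{FYZ} computes $\delta\Ia(f,f)$ by scaling, converts the result to the form \eqref{formula} by integrating by parts against a regularized kernel, and then reaches general $g$ by comparison with this special case. We need none of these three steps. Condition \eqref{growth} places the epigraph of $-\log(f\oplus t\bullet g)$ between the dilates $(1\pm\beta t)\epi\varphi$. In polar coordinates centered inside $\epi\varphi$, the difference quotients of the radial function are therefore uniformly bounded, and dominated convergence yields both terms of \eqref{formula} at once.

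Several ingredients of this argument have earlier sources. Ulivelli \cite{Uli} obtained first variations from weighted volumes of epigraphs, by reduction to compact convex bodies. Falah and Rotem \cite{FR} rewrote Rotem's formula as a single integral over $\partial\epi\varphi$. Differentiating the radial function is the method of Huang, Lutwak, Yang and Zhang \cite{HLYZ}. It is applied to $K_f$ in \cite{FYZ}, where \eqref{growth} also serves to compare with a dilate. The simplification here comes from applying that method directly to the unbounded epigraph.

The first term of \eqref{formula} defines the \emph{Riesz $\alpha$-energy measure} $\Rma(f,\cdot)$, the push-forward of $I_\alpha(f,x)f(x)\,dx$ under $\nabla\varphi$. Its total mass is $\Ia(f)$. The following problem is posed in \cite{FYZ} as a functional counterpart of the chord Minkowski problem of Lutwak, Xi, Yang and Zhang \cite{LXYZ}.

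\begin{problem}\label{prob}
Given $\alpha>0$, which finite Borel measures on $\Rn$ are of the form $\Rma(f,\cdot)$ with $f\in\LC$?
\end{problem}

For the total mass, the corresponding problem was solved by Cordero-Erausquin and Klartag \cite{CK} among \emph{essentially continuous} functions, namely those vanishing $\HH^{n-1}$-almost everywhere on $\partial K_f$. Santambrogio \cite{San} gave another proof, and Falah and Rotem \cite{FR} prescribed a boundary measure as well. Even versions for other functionals appear in \cite{BHL,FYZZ,HLXZ}. The second main result of Fang, Ye and Zhang \cite[Theorem 1.7]{FYZ} solves Problem \ref{prob} for nonzero even measures that have finite first moment and are not concentrated on a proper subspace. It is a special case of the next theorem, which answers Problem \ref{prob} completely. We put $|\mu|=\mu(\Rn)$.

\begin{theorem}\label{thm:mink}
Let $\alpha>0$ and let $\mu$ be a finite Borel measure on $\Rn$. There is $f\in\LC$ with $\Rma(f,\cdot)=\mu$, and hence $\Ia(f)=|\mu|$, if and only if $\mu\neq0$ and $\int|y|\,d\mu(y)<\infty$. One can take $f$ to be supported in the unit ball, and to be even if $\mu$ is even.
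\end{theorem}

For $\alpha=n$, this characterization can also be deduced from \cite{FR}. We use the variational scheme of \cite{CK}, with $\Ia$ in place of the total mass. The point is that Problem \ref{prob} does not prescribe $K_f$, so we may require $K_f$ to lie in the unit ball. The functions $\varphi^*$ are then $1$-Lipschitz. This removes the need for the coercivity estimate, the selection lemma and the strict positivity argument of \cite[Section 6]{FYZ}. Potentials with gradients in a fixed convex body are familiar from the work of Berman and Berndtsson \cite{BB}.

The solution just described may jump across $\partial K_f$. The statement in \cite{FYZ} allows this, but a short supplement shows that the jump can be avoided under the hypotheses made there, and indeed under weaker ones.

\begin{proposition}\label{prop:ess}
Let $\alpha>0$. Let $\mu$ be a nonzero finite Borel measure on $\Rn$ with finite first moment and barycenter at the origin, not concentrated on a proper subspace. Then $\mu=\Rma(f,\cdot)$ for an essentially continuous $f\in\LC$, which can be taken even if $\mu$ is even.
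\end{proposition}

Section \ref{sec:pre} lists the textbook facts we use, and Section \ref{sec:pot} contains the one estimate needed for the Riesz potential. Theorem \ref{thm:var} is proved in Section \ref{sec:var}. Theorem \ref{thm:mink} and Proposition \ref{prop:ess} are proved in Section \ref{sec:mink}, where the existence part of Theorem \ref{thm:mink} is independent of Section \ref{sec:var}. No result of \cite{FYZ}, and no earlier variational formula or Minkowski theorem, is used.

\section{Preliminaries and notation}\label{sec:pre}

Our references for convexity are \cite{Roc,Sch}. The origin is $o$, and $B$ is the closed unit ball of $\Rn$. The letter $C$ stands for a positive constant that may change from line to line.

Let $f=e^{-\varphi}\in\LC$. Then $K_f$ has interior points, $f$ is continuous off the null set $\partial K_f$, and $\varphi$ is locally Lipschitz and almost everywhere differentiable in $\inte K_f$. Moreover, there are $b>0$ and $c\in\R$ with
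\begin{equation}\label{coercive}
\varphi(x)\ge b|x|+c\quad\text{for all }x\in\Rn;
\end{equation}
see \cite[Lemma 2.5]{CF13}. The Legendre transform $\phi^*(y)=\sup_x\{\langle x,y\rangle-\phi(x)\}$ reverses order and satisfies $\phi^{**}\le\phi$, with equality when $\phi$ is proper, convex and lower semi-continuous.

Points of $\R^{n+1}$ are written $z=(x,s)$, and $\epi\varphi=\{(x,s):s\ge\varphi(x)\}$. For $\lambda>0$, the set $\lambda\epi\varphi$ is the epigraph of $\lambda\varphi(\cdot/\lambda)=(\lambda\varphi^*)^*$. For $e^{-\varphi},e^{-\psi}\in\LC$ and $t>0$, one has \cite[Theorems 16.1 and 16.4]{Roc}
\begin{equation}\label{episum}
\epi\,(\varphi^*+t\psi^*)^*=\overline{\epi\varphi+t\epi\psi}.
\end{equation}

Let $E\subsetneq\R^{n+1}$ be closed and convex with $o\in\inte E$. Its boundary is a Lipschitz hypersurface, and $\HH^n$-almost every $p\in\partial E$ is \emph{regular}, that is, has a unique outer unit normal $\nu_E(p)$. At such a point, $h_E(\nu_E(p))=\langle p,\nu_E(p)\rangle>0$. Let $E_\infty$ be the union of the rays from $o$ contained in $E$, together with $o$. The map $(r,p)\mapsto rp$ is a bijection from $(0,\infty)\times\partial E$ onto $\R^{n+1}\setminus E_\infty$, with Jacobian $r^n\langle p,\nu_E(p)\rangle$. The area formula thus gives the polar coordinate formula
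\begin{equation}\label{polar}
\int_{\R^{n+1}\setminus E_\infty}G(z)\,dz=\int_{\partial E}\int_0^\infty G(rp)\,r^n\,dr\,d\sigma(p),
\qquad d\sigma(p)=\langle p,\nu_E(p)\rangle\,d\HH^n(p),
\end{equation}
for every non-negative or integrable Borel function $G$. Taking $G=e^{-\varepsilon|\cdot|}$ and keeping only $r\le1$, we get
\begin{equation}\label{sigma}
\int_{\partial E}e^{-\varepsilon|p|}\,d\sigma(p)\le(n+1)\int_{\R^{n+1}}e^{-\varepsilon|z|}\,dz<\infty
\quad\text{for every }\varepsilon>0.
\end{equation}

\section{An estimate for the Riesz \texorpdfstring{$\alpha$}{alpha}-potential}\label{sec:pot}

\begin{lemma}\label{lem:pot}
Let $\alpha,a>0$, and let $u,u_1,u_2,\dots$ be non-negative Borel functions on $\Rn$, all bounded by the same multiple of $e^{-a|x|}$.

\smallskip\noindent
i) One has $I_\alpha(u_j,x)\le Ce^{a|x|/2}$ with $C$ independent of $j$ and $x$, and likewise for $u$. In particular, $\Ia(u)<\infty$.

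\smallskip\noindent
ii) Suppose that, for almost every $w$, $u_j(w_j)\to u(w)$ whenever $w_j\to w$. Then $I_\alpha(u_j,x_j)\to I_\alpha(u,x)$ whenever $x_j\to x$.

\smallskip\noindent
iii) If $\limsup_j u_j\le u$ pointwise, then $\limsup_j\Ia(u_j)\le\Ia(u)$.
\end{lemma}

\begin{proof}
We have $I_\alpha(u_j,x)=\int u_j(x-y)|y|^{\alpha-n}\,dy$ and
\[
u_j(x-y)\le Ce^{-a|x-y|/2}\le Ce^{a|x|/2}e^{-a|y|/2}.
\]
Since $e^{-a|y|/2}|y|^{\alpha-n}$ is integrable, this proves i), and ii) follows by dominated convergence. Part iii) is the reverse Fatou lemma on $\Rn\times\Rn$, which applies because $\Ia(e^{-a|\cdot|})<\infty$.
\end{proof}

By \eqref{coercive}, it follows that $0<\Ia(f)<\infty$ for every $f\in\LC$.

\section{The variational formula for the Riesz \texorpdfstring{$\alpha$}{alpha}-energy}\label{sec:var}

The first lemma is a version, for unbounded sets, of the derivative of the radial function in \cite{HLYZ}; compare \cite[Lemma 5.3]{FYZ}.

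\begin{lemma}\label{lem:radial}
Let $E\subset\R^{n+1}$ be closed and convex with $o\in\inte E$, and let $p\in\partial E$ be regular, with normal $\nu$. Let $F$ be a nonempty convex set with $h_F(\nu)<\infty$, and put $r_t(p)=\sup\{r>0:rp\in\overline{E+tF}\}$. Then
\[
\lim_{t\to0^+}\frac{r_t(p)-1}{t}=\frac{h_F(\nu)}{\langle p,\nu\rangle}.
\]
\end{lemma}

\begin{proof}
The upper bound follows from $r_t(p)\langle p,\nu\rangle\le h_E(\nu)+th_F(\nu)=\langle p,\nu\rangle+th_F(\nu)$.

For the lower bound, let $\lambda<h_F(\nu)/\langle p,\nu\rangle$, and choose $q\in F$ such that $v=\lambda p-q$ satisfies $\langle v,\nu\rangle<0$. The ray $\{p+tv:t\ge0\}$ meets $\inte E$, since otherwise a separating hyperplane would give an outer normal $\nu'$ at $p$ with $\langle v,\nu'\rangle\ge0$. By convexity, $p+tv\in E$ for all small $t>0$. Thus $(1+\lambda t)p\in E+tq$, and so $r_t(p)\ge1+\lambda t$.
\end{proof}

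The second lemma recognizes the right side of \eqref{formula} as a single integral, as Falah and Rotem \cite{FR} did for the total mass.

\begin{lemma}\label{lem:split}
Let $f=e^{-\varphi}$ and $g=e^{-\psi}$ be in $\LC$, and put $E=\epi\varphi$ and $F=\epi\psi$. If the integral
\[
\int_{\partial E}h_F(\nu_E(x,s))\,I_\alpha(f,x)\,e^{-s}\,d\HH^n(x,s)
\]
converges absolutely, then so do the two integrals in \eqref{formula}, and it equals their sum.
\end{lemma}

\begin{proof}
The set $\partial E$ is the disjoint union of the graph of $\varphi$ over $\inte K_f$ and the vertical part $\{(x,s):x\in\partial K_f,\ s\ge\varphi(x)\}$. On the graph, $\nu_E\,d\HH^n=(\nabla\varphi(x),-1)\,dx$ and $e^{-s}=f(x)$. Since $h_F$ is $1$-homogeneous and $h_F(y,-1)=\psi^*(y)$, the graph contributes the first integral. On the vertical part, $d\HH^n=d\HH^{n-1}(x)\,ds$ and $\nu_E=(\nu_{K_f}(x),0)$ almost everywhere. Since $h_F(u,0)=h_{K_g}(u)$ and $\int_{\varphi(x)}^\infty e^{-s}\,ds=f(x)$, this part contributes the second integral.
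\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Put $E=\epi\varphi$, $F=\epi\psi$ and $f_t=f\oplus t\bullet g$. By \eqref{episum}, the epigraph of $-\log f_t$ is $E_t=\overline{E+tF}$. Taking Legendre transforms in \eqref{growth} shows that
\[
F\subset\beta_1E+v\quad\text{for some }v\in\R^{n+1}.
\]
This is the only consequence of \eqref{growth} we need, and it survives translations of $E$. Translating $E$ amounts to translating $f$ and multiplying it by a positive constant, which multiplies both sides of \eqref{formula} by the square of that constant. We may therefore assume that $o\in\inte E$.

Fix $q\in F$. For $\beta$ large enough, $F\subset\beta E$ and $-q\in\beta E$. Let $0<t\le1/(2\beta)$. By convexity, $E+tF\subset(1+\beta t)E$ and $(1-\beta t)E-tq\subset E$. Hence
\begin{equation}\label{sandwich}
(1-\beta t)E\subset E_t\subset(1+\beta t)E.
\end{equation}
In terms of functions, this reads
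\[
f\Big(\frac{x}{1-\beta t}\Big)^{1-\beta t}\le f_t(x)\le f\Big(\frac{x}{1+\beta t}\Big)^{1+\beta t}.
\]
Consequently, $f_t(w_t)\to f(w)$ whenever $t\to0^+$ and $w_t\to w\notin\partial K_f$. Also, by \eqref{coercive} there is $a>0$ such that $e^{-s}\le Ce^{-a|z|}$ for all $z=(x,s)\in2E$. In particular, $f$ and all the $f_t$ are bounded by $Ce^{-a|x|}$. Define
\[
W_t(x,s)=\tfrac12\big(I_\alpha(f_t,x)+I_\alpha(f,x)\big)e^{-s},
\qquad W(x,s)=I_\alpha(f,x)e^{-s}.
\]
Parts i) and ii) of Lemma \ref{lem:pot} give
\begin{equation}\label{W}
W_t(z)\le Ce^{-a|z|/2}\ \text{ on }2E,
\qquad
W_t(z_t)\to W(z)\ \text{ whenever }t\to0^+\text{ and }z_t\to z.
\end{equation}

By the symmetry of the kernel,
\[
\frac{\Ia(f_t)-\Ia(f)}{2}
=\frac12\int_{\Rn}(f_t-f)\big(I_\alpha(f_t,\cdot)+I_\alpha(f,\cdot)\big)\,dx
=\int_{\R^{n+1}}(\mathbf 1_{E_t}-\mathbf 1_E)\,W_t\,dz.
\]
By \eqref{sandwich}, the last integrand vanishes on $E_\infty$. For $p\in\partial E$ and $r>0$, the point $rp$ lies in $E$ exactly when $r\le1$, and in $E_t$ exactly when $r\le r_t(p)$. Moreover, $|r_t(p)-1|\le\beta t\le\frac12$. So \eqref{polar} yields
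\[
\frac{\Ia(f_t)-\Ia(f)}{2t}
=\int_{\partial E}\bigg[\frac1t\int_1^{r_t(p)}W_t(rp)\,r^n\,dr\bigg]d\sigma(p),
\]
where the inner integral is oriented. By \eqref{W}, the bracket is at most $Ce^{-a|p|/4}$ in absolute value, and this bound is $\sigma$-integrable by \eqref{sigma}. At a regular point $p$, we have $h_F(\nu_E(p))\le\beta h_E(\nu_E(p))<\infty$. By Lemma \ref{lem:radial} and \eqref{W}, the bracket tends there to $W(p)\,h_F(\nu_E(p))/\langle p,\nu_E(p)\rangle$. Dominated convergence now gives
\[
\delta\Ia(f,g)=\int_{\partial E}h_F(\nu_E(p))\,W(p)\,d\HH^n(p),
\]
with an absolutely convergent integral. Lemma \ref{lem:split} completes the proof.
\end{proof}

We record one special case. If $o\in\inte K_f$, then $\varphi\le C$ on some ball $\varepsilon B$, so $\varphi^*(y)\ge\varepsilon|y|-C$. Hence \eqref{growth} holds for $g=\mathbf 1_B$, for which $\psi^*(y)=|y|$. Using translation invariance, we obtain for every $f\in\LC$
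\begin{equation}\label{ball}
\delta\Ia(f,\mathbf 1_B)=\int_{\Rn}|y|\,d\Rma(f,y)+\int_{\partial K_f}I_\alpha(f,x)f(x)\,d\HH^{n-1}(x)<\infty.
\end{equation}

\section{The Minkowski problem for \texorpdfstring{$\Rma(f,\cdot)$}{the Riesz energy measure}}\label{sec:mink}

Let $\mu$ be a nonzero finite Borel measure with finite first moment. Since $\Rma(cf,\cdot)=c^2\Rma(f,\cdot)$ for $c>0$, we may assume that $|\mu|=1$, and it suffices to find $f$ with $\Rma(f,\cdot)=\Ia(f)\mu$. For $f=e^{-\varphi}\in\LC$, put
\[
\Psi(f)=\Ia(f)\exp\Big(-2\int_{\Rn}\varphi^*\,d\mu\Big)\in[0,\infty).
\]
This is well defined because $\varphi^*$ has an affine minorant. Note that $\Psi(cf)=\Psi(f)$ for $c>0$.

The next lemma is the Euler--Lagrange equation for $\Psi$. Its proof includes one half of the known formula for the derivative of the Legendre transform; see \cite[Lemma 2.7]{BB} and \cite[Proposition 2.1]{Rot22}.

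\begin{lemma}\label{lem:EL}
Suppose that $f=e^{-\varphi}\in\LC$ has $\Psi(f)>0$ and maximizes $\Psi$ among the functions in $\LC$ with support $K_f$. Then $\Rma(f,\cdot)=\Ia(f)\mu$. If $\mu$ and $f$ are even, it is enough that $f$ be a maximizer among the even such functions.
\end{lemma}

\begin{proof}
Let $\zeta$ be continuous with compact support, and let $M=\max|\zeta|$. For $t>0$, put $\varphi_t=(\varphi^*+t\zeta)^*$. Then $\varphi-tM\le\varphi_t\le\varphi+tM$, so $e^{-\varphi_t}$ is in $\LC$ and has support $K_f$. Since $\varphi_t^*\le\varphi^*+t\zeta$, maximality gives
\[
\Ia(e^{-\varphi_t})\le\Ia(f)\exp\Big(2t\int\zeta\,d\mu\Big).
\]
On $\inte K_f$, put $d_t=(\varphi-\varphi_t)/t$, so that $|d_t|\le M$. Applying $e^\tau\ge1+\tau$ with $\tau=td_t(x)+td_t(y)$ in the double integral, we get
\[
\Ia(e^{-\varphi_t})\ge\Ia(f)+2t\int_{K_f}d_t(x)I_\alpha(f,x)f(x)\,dx.
\]
Therefore
\begin{equation}\label{onesided}
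\limsup_{t\to0^+}\int_{K_f}d_t(x)I_\alpha(f,x)f(x)\,dx\le\Ia(f)\int\zeta\,d\mu.
\end{equation}

Let $\varphi$ be differentiable at $x\in\inte K_f$, and choose $y_t$ with
\[
\varphi_t(x)\le\langle x,y_t\rangle-\varphi^*(y_t)-t\zeta(y_t)+t^2.
\]
As $\langle x,y_t\rangle-\varphi^*(y_t)\le\varphi(x)$, this gives $d_t(x)\ge\zeta(y_t)-t$. It also gives, for every $w\in\Rn$,
\[
\varphi(x+w)\ge\langle x+w,y_t\rangle-\varphi^*(y_t)\ge\varphi(x)+\langle w,y_t\rangle-2tM-t^2.
\]
Since $\varphi$ is bounded near $x$, the points $y_t$ stay bounded as $t\to0^+$, and each of their limit points is a subgradient of $\varphi$ at $x$. Thus $y_t\to\nabla\varphi(x)$, and $\liminf_{t\to0^+}d_t(x)\ge\zeta(\nabla\varphi(x))$. Fatou's lemma and \eqref{onesided} now yield
\[
\int\zeta\,d\Rma(f,\cdot)\le\Ia(f)\int\zeta\,d\mu.
\]
Replacing $\zeta$ by $-\zeta$ gives equality. In the even case we use only even $\zeta$, which suffices because both measures are even.
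\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
The conditions are necessary, by $\Ia(f)>0$ and \eqref{ball}.

For sufficiency, we maximize $\Psi$ over the functions in $\LC$ supported in $B$, taken to be even if $\mu$ is even. The supremum $S$ is positive, because $\Psi(\mathbf 1_B)>0$. Let $f_j=e^{-\varphi_j}$ be a maximizing sequence, normalized by $\sup f_j=1$. Then $f_j\le\mathbf 1_B$ and $\varphi_j^*(o)=0$. Each $\varphi_j^*$ is $1$-Lipschitz, being a supremum of affine functions with slopes in $B$. By the Arzel\`a--Ascoli theorem, we may assume that $\varphi_j^*$ converges pointwise to a convex function $\phi$ with $|\phi(y)|\le|y|$. By dominated convergence,
\[
\int\varphi_j^*\,d\mu\to\int\phi\,d\mu.
\]

Put $\varphi=\phi^*$ and $f=e^{-\varphi}$. Then $\varphi^*=\phi$, and $f\le\mathbf 1_B$ because $\phi\le|\cdot|$. From $\varphi_j(x)\ge\langle x,y\rangle-\varphi_j^*(y)$ we get $\liminf_j\varphi_j\ge\varphi$, that is, $\limsup_jf_j\le f$. By Lemma \ref{lem:pot} iii),
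\[
0<S\le\Ia(f)\exp\Big(-2\int\varphi^*\,d\mu\Big).
\]
Hence $f\in\LC$, and $f$ is a maximizer, even if $\mu$ is. Lemma \ref{lem:EL} gives $\Rma(f,\cdot)=\Ia(f)\mu$, so $f/\sqrt{\Ia(f)}$ is the required solution.
\end{proof}

This completes the proofs of both main theorems of \cite{FYZ}. For the supplement we drop the constraint on the support and, as in \cite{FR}, use compactness with respect to epi-convergence. We need the following fact \cite[Proposition 7.2, Theorems 7.6 and 7.17]{RW}. Every sequence of non-negative convex functions vanishing at $o$ has a subsequence $\varphi_j$ converging to a lower semi-continuous convex function $\varphi$ in this sense: for each $x$, one has $\liminf_j\varphi_j(x_j)\ge\varphi(x)$ for all sequences $x_j\to x$, and $\varphi_j(x_j)\to\varphi(x)$ for some such sequence.

\begin{proof}[Proof of Proposition \ref{prop:ess}]
We maximize $\Psi$ over all of $\LC$, or over its even members if $\mu$ is even. The supremum is again positive. Since $\mu$ is centered, $\Psi$ is translation invariant, so we need only consider $f=e^{-\varphi}$ with $\varphi(o)=\min\varphi=0$ and $A=\int\varphi^*\,d\mu<\infty$. Then $\varphi$ and $\varphi^*$ are non-negative, and thus $\varphi(x)+\varphi^*(y)\ge\max\{\langle x,y\rangle,0\}$. Integrating in $y$ and using that $\mu$ is centered, we get
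\[
\varphi(x)+A\ge\frac12\int|\langle x,y\rangle|\,d\mu(y)\ge\kappa|x|,
\]
where $\kappa>0$ depends only on $\mu$, because $\mu$ is not concentrated on a proper subspace. By this and a change of scale in $\Ia$,
\[
\varphi(x)\ge\frac{\varphi(x)}{1+A}\ge\frac{\kappa|x|}{1+A}-1,
\qquad
\Psi(f)\le C(1+A)^{n+\alpha}e^{-2A}.
\]
So $A$ stays bounded along a maximizing sequence $f_j=e^{-\varphi_j}$, and $f_j\le Ce^{-a|x|}$ for some fixed $a>0$.

Pass to a subsequence with limit $\varphi$ as described above, and put $f=e^{-\varphi}$. Then $f(o)=1$ and $\limsup_jf_j\le f\le Ce^{-a|x|}$, and $f$ is even if the $f_j$ are. Choosing $x_j\to x$ with $\varphi_j(x_j)\to\varphi(x)$ in the inequality $\varphi_j^*(y)\ge\langle x_j,y\rangle-\varphi_j(x_j)$, we find $\liminf_j\varphi_j^*\ge\varphi^*\ge0$. By Fatou's lemma and Lemma \ref{lem:pot} iii), $f$ lies in $\LC$ and is a maximizer. Lemma \ref{lem:EL} gives $\Rma(f,\cdot)=\Ia(f)\mu$.

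Finally, $\Psi(f\oplus t\bullet\mathbf 1_B)\le\Psi(f)$ means that $\Ia(f\oplus t\bullet\mathbf 1_B)\le\Ia(f)\exp(2t\int|y|\,d\mu)$. Hence
\[
\delta\Ia(f,\mathbf 1_B)\le\Ia(f)\int|y|\,d\mu(y)=\int|y|\,d\Rma(f,y),
\]
and the boundary integral in \eqref{ball} must vanish. Since $I_\alpha(f,\cdot)>0$, the function $f$ is essentially continuous, and $f/\sqrt{\Ia(f)}$ is the required solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R. J. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{BHL} K. J. B\"or\"oczky, J. Hu and J. Liu, \emph{Centro-sectional measures for log-concave functions}, arXiv:2609.18553.

\bibitem{CF13} A. Colesanti and I. Fragal\`a, \emph{The first variation of the total mass of log-concave functions and related inequalities}, Adv. Math. 244 (2013), 708--749.

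\bibitem{CK} D. Cordero-Erausquin and B. Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{FR} T. Falah and L. Rotem, \emph{On the functional Minkowski problem}, arXiv:2502.16929.

\bibitem{FYZ} N. Fang, D. Ye and Z. Zhang, \emph{The Riesz $\alpha$-energy of log-concave functions and related Minkowski problem}, arXiv:2408.16141.

\bibitem{FYZZ} N. Fang, D. Ye, Z. Zhang and Y. Zhao, \emph{The dual Orlicz curvature measures for log-concave functions and their related Minkowski problems}, arXiv:2309.12260.

\bibitem{HLXZ} Y. Huang, J. Liu, D. Xi and Y. Zhao, \emph{Dual curvature measures for log-concave functions}, J. Differential Geom. 128 (2024), 815--860.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems}, Acta Math. 216 (2016), 325--388.

\bibitem{LXYZ} E. Lutwak, D. Xi, D. Yang and G. Zhang, \emph{Chord measures in integral geometry and their Minkowski problems}, Comm. Pure Appl. Math. 77 (2024), 3277--3330.

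\bibitem{Roc} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.

\bibitem{Rot22} L. Rotem, \emph{Surface area measures of log-concave functions}, J. Anal. Math. 147 (2022), 373--400.

\bibitem{Rot23} L. Rotem, \emph{The anisotropic total variation and surface area measures}, arXiv:2206.13146.

\bibitem{San} F. Santambrogio, \emph{Dealing with moment measures via entropy and optimal transport}, J. Funct. Anal. 271 (2016), 418--436.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Uli} J. Ulivelli, \emph{First variation of functional Wulff shapes}, arXiv:2312.11172.

\end{thebibliography}

\end{document}
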